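# Wasserstein metrics of every order on von Neumann algebras via transport plans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duvenhage constructed a quadratic Wasserstein metric on the faithful normal states of a finitely generated von Neumann algebra, using modular transport plans. He asked whether one can allow infinitely many generators, unbounded generators, or orders other than 2. We do all three at once, for every order $1\le p\le\infty$. We also give a symmetric version that uses all transport plans, which at $p=2$ on $B(H)$ is the De Palma–Trevisan divergence. Both versions reduce exactly to the classical $p$-Wasserstein distance on classical states. They yield metrics on the entire state space of any separable unital C\*-algebra. The main idea is to measure the displacement of a plan against the commutant of its bimodule.

## 1. Introduction

### Previous results

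Let $M$ be a von Neumann algebra generated by a finite, $*$-closed family $k$ of bounded operators. Duvenhage [D1, Theorem 6.5] proved that minimizing a quadratic cost over modular transport plans gives a metric on the faithful normal states. Using all plans he obtained an asymmetric metric, and on non-faithful states a pseudometric [D1, §7]. The sequel [D2] treats dynamical systems and observes that the modular condition causes jumps in the distance.

De Palma and Trevisan [DT] defined a symmetric quadratic divergence on the normal states of $B(H)$ using all channels. Wirth [W] proved its triangle inequality, including for unbounded observables. Whether it separates states depends on the observables and is not treated in [W].

For $p\ne2$, the metrics of Biane and Voiculescu [BV] apply to tracial states. The order-$p$ channel distances of [BPTV] have nonzero self-distances, and subtracting these can give negative values when $p>2$. Order-$p$ distances of a different kind, built from a given metric on pure states, appear in [BF].

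For full state spaces, Gao, Ji and Yu [GJY] showed that a fixed cost operator on couplings cannot give a metric in dimension at least three. Anshu, Jekel and Landry [AJL] remark that it is unclear how to adapt Duvenhage's method to C\*-algebras and non-faithful states.

### Results

Let $M$ be any von Neumann algebra, in standard form [H]. Write $\Lambda_\mu$ for the vector in the positive cone representing a normal state $\mu$, and $\xi b=Jb^*J\xi$ for the right action.

Let $k=(k_l)$ be a finite or countable family of self-adjoint operators affiliated with $M$. We say that $k$ *generates* $M$ if its spectral projections do. Let $\|k_l\|_{p,\mu}$ be the $L^p$-norm of $k_l$ for its spectral distribution in $\mu$, and put
$$m_p(\mu)=\Big(\sum_l\|k_l\|_{p,\mu}^2\Big)^{1/2},\qquad \mathcal S_p=\{\mu\text{ a normal state}: m_{\max(p,2)}(\mu)<\infty\}.$$

A faithful $\mu\in\mathcal S_2$ is *regular* if $\Lambda_\mu M$ is a core for every $k_l$.

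A state $\mu\in\mathcal S_2$ with support $s$ is *classical* if $s$ commutes with every $k_l$ and the $k_ls$ generate an abelian subalgebra of the centralizer of $\mu$ in $sMs$. Then $k$ has a joint law $\mu_k$ on real $\ell^2$. If $M$ is abelian, all states in $\mathcal S_2$ are classical.

Section 3 defines two distances: $W_p^{\rm mod}$, an infimum over modular plans, and $W_p$, an infimum over all plans.

**Theorem 1.** *Let $1\le p\le\infty$, and let $W$ be either $W_p^{\rm mod}$ or $W_p$.*

*(a) $W$ is a finite, symmetric pseudometric on $\mathcal S_p$.*

*(b) Suppose $k$ generates $M$. If $\mu,\nu\in\mathcal S_p$ are faithful, one of them is regular, and $W(\mu,\nu)=0$, then $\mu=\nu$. Regularity is automatic if each $k_l$ is bounded or if $M$ is finite. In these cases $W$ is a metric on all faithful states in $\mathcal S_p$.*

*(c) Let $z_{\rm ab}$ be the largest central projection with $Mz_{\rm ab}$ abelian. Suppose the $k_l$ are bounded and generate $M$, and the $\sigma$-weakly closed span of $1$ and the $k_l$ contains $M(1-z_{\rm ab})$. Then $W$ is a metric on all of $\mathcal S_p$.*

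*(d) For classical $\mu,\nu\in\mathcal S_p$, $W(\mu,\nu)$ is the usual $p$-Wasserstein distance between $\mu_k$ and $\nu_k$ for the Euclidean norm.*

*(e) For a finite bounded family $k$, $W_2^{\rm mod}$ is Duvenhage's distance. If also $M=B(H)$, then $W_2$ is the De Palma–Trevisan divergence.*

*(f) If $R^2=\sum_l\|k_l\|^2<\infty$, then $W_2(\mu,\nu)^2\le6R^2\|\mu-\nu\|^{1/2}$, and $W_p$ is Hölder continuous for the norm whenever $p<\infty$.*

**Corollary 2.** *Let $\mathcal A$ be a separable unital C\*-algebra, and choose self-adjoint generators with $\sum\|k_l\|^2<\infty$. After adjoining suitable coordinates from the commutator ideal, $W_p$ and $W_p^{\rm mod}$ are metrics on the entire state space of $\mathcal A$ for every $p\in[1,\infty]$. On probability measures on the character space, they equal the classical $p$-Wasserstein metric for the distance $\|\chi(k)-\chi'(k)\|_{\ell^2}$.*

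Duvenhage's theorem is the case of $W_2^{\rm mod}$ with $k$ finite and bounded. Self-adjointness is no restriction: replacing a pair $a,a^*$ by $(a+a^*)/\sqrt2$ and $(a-a^*)/(i\sqrt2)$ leaves his cost unchanged.

The main novelty is the construction for $p\neq2$. At $p=2$, the theorem adds infinite and unbounded families to [D1], and adds arbitrary von Neumann algebras and separation of states to [W]. Section 7 shows that regularity in (b) and the span condition in (c) cannot be omitted.

Gluing by relative tensor products comes from [D1], and Lemma 3 adapts the integral formula of [W]. The norms for $p\le2$ are inspired by the Araki–Masuda norms [AM, BST]. The construction for $p>2$ uses the $E$-functional of real interpolation [PS].

## 2. Plans and displacements

Inner products are linear in the second variable.

### Plans

Let $(A,\mu)$ and $(B,\nu)$ be von Neumann algebras with faithful normal states, with standard spaces $H_\mu,H_\nu$. A *plan* is a state $\omega$ on the algebraic tensor product $A\odot B^{\rm op}$ with marginals $\mu,\nu$. Its GNS space $H_\omega$ is a normal $A$–$B$ bimodule with cyclic vector $\Omega$. There are isometries
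$$\alpha_\omega(a\Lambda_\mu)=a\Omega,\qquad \beta_\omega(\Lambda_\nu b)=\Omega b,$$
which are left $A$-linear and right $B$-linear respectively.

The formula $E_\omega(a)=\beta_\omega^*a\beta_\omega$ identifies plans with the normal unital completely positive (ucp) maps $E:A\to B$ satisfying $\nu\circ E=\mu$ [D1, §2]. We have
$$\beta_\omega^*\alpha_\omega(a\Lambda_\mu)=E_\omega(a)\Lambda_\nu.\tag{1}$$

A plan is *modular* if $E_\omega\sigma^\mu_t=\sigma^\nu_tE_\omega$ for all $t$. Equivalently, $\omega$ is invariant under $\sigma_t^\mu\otimes\sigma_t^\nu$.

Plans are composed by composing their ucp maps. The *reverse* of $\omega$ is $\bar\omega(b\otimes a^{\rm op})=\omega(a\otimes b^{\rm op})$. Identity and product plans are modular, and so are composites and reverses of modular plans.

### Systems

Let $H_\mu^{\rm sa}$ be the closure of $A_{\rm sa}\Lambda_\mu$. Each $y\in H_\mu^{\rm sa}$ satisfies $\Delta^{1/2}y=Jy$. Hence $z\mapsto\Delta^zy$ is continuous on the strip $\Sigma=\{0\le\operatorname{Re}z\le\frac12\}$, analytic inside, and satisfies
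$$\|\Delta^zy\|\le\|y\|,\qquad J\Delta^zy=\Delta^{1/2-\bar z}y.\tag{2}$$

A *system* is a triple $X=(A,\mu,y)$ with $\mu$ faithful and normal, $y_l\in H_\mu^{\rm sa}$ and $\sum_l\|y_l\|^2<\infty$. A state $\mu\in\mathcal S_2$ with support $s$ gives the system
$$X_\mu=(sMs,\ \mu,\ (sk_l\Lambda_\mu)_l).$$
Truncating $k_l$ shows that $sk_l\Lambda_\mu\in H_\mu^{\rm sa}$.

We treat two settings simultaneously. Each specifies a class of *admissible* plans and a probability measure $\kappa$ on $\Sigma$.

- **Modular setting.** The admissible plans are the modular ones, and $\kappa=\frac12(\delta_0+\delta_{1/2})$.
- **KMS setting.** All plans are admissible, and $\kappa$ is the measure $2\,dt/\cosh(2\pi t)$ on the line $z=\frac14+it$.

Both measures are invariant under $z\mapsto\frac12-\bar z$.

Put $K=L^2(\kappa)\otimes\ell^2$. The *field* of $X$ is the vector $x\in H_\mu\otimes K$ given by $x(z,l)=\Delta_\mu^zy_l$. For a plan $\omega$ from $X$ to $X'=(B,\nu,y')$, the *displacement* is
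$$\zeta_\omega=\alpha_\omega x-\beta_\omega x'\in H_\omega\otimes K.$$
Here and below we suppress $\otimes1_K$.

**Lemma 3.** *In the KMS setting, for any plan and any $y\in H_\mu^{\rm sa}$, $y'\in H_\nu^{\rm sa}$,*
$$\int\operatorname{Re}\langle\beta\Delta_\nu^zy',\alpha\Delta_\mu^zy\rangle\,d\kappa(z)=\langle\beta\Delta_\nu^{1/2}y',\alpha y\rangle .$$

*Proof.* The function $F(z)=\langle\Delta_\nu^{1/2-\bar z}y',\beta^*\alpha\Delta_\mu^zy\rangle$ is bounded and continuous on $\Sigma$, and analytic inside.

For $u,v\in H_\nu^{\rm sa}$, the number $\langle\Delta^{1/2}u,v\rangle$ is real, because it equals $\langle Jv,u\rangle=\langle v,\Delta^{1/2}u\rangle$. The operators $\Delta^{it}$ preserve the self-adjoint subspaces, and so does $\beta^*\alpha$ by (1). Thus $F(it)$ is real.

By Schwarz reflection, $\operatorname{Re}F$ extends to a bounded harmonic function on $|\operatorname{Re}z|<\frac14$ that is even in $\operatorname{Re}z$. The harmonic measure of this strip at $0$ is $dt/\cosh(2\pi t)$ on each boundary line. So $F(0)=\int\operatorname{Re}F\,d\kappa$, which is the claim. ∎

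### Gluing

Let $N_\omega$ be the von Neumann algebra of operators on $H_\omega$ that commute with both actions. Since $\Omega$ is cyclic for the actions, it defines a faithful normal state on $N_\omega$.

**Lemma 4.** *Let $\varphi$ be the composite of plans $\omega$ from $X$ to $X'$ and $\psi$ from $X'$ to $X''$. There are contractions $T_\omega:H_\omega\to H_\varphi$ and $T_\psi:H_\psi\to H_\varphi$ with*
$$\zeta_\varphi=T_\omega\zeta_\omega+T_\psi\zeta_\psi.\tag{3}$$
*For $\gamma\in\{\omega,\psi\}$ there is also a normal, state-preserving ucp map $\Theta_\gamma:N_\gamma\to N_\varphi$ such that*
$$T_\gamma n\Omega_\gamma=\Theta_\gamma(n)\Omega_\varphi\ \text{ for all }n,\qquad T_\gamma nT_\gamma^*\le\Theta_\gamma(n)\ \text{ for }n\ge0.\tag{4}$$

*Proof.* Call the three algebras $A,B,C$. We use the relative tensor product $\mathcal H=H_\omega\otimes_\nu H_\psi$ [T, §IX.3]. It is spanned by vectors $\xi\otimes\eta$, where $\xi$ is such that $L_\xi:\Lambda_\nu b\mapsto\xi b$ is bounded. Its inner product is
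$$\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\langle\eta,(L_\xi^*L_{\xi'})\eta'\rangle .$$
It is an $A$–$C$ bimodule. The maps $\theta_\omega(n)=n\otimes1$ and $\theta_\psi(n)=1\otimes n$ are normal representations of $N_\omega$ and $N_\psi$ commuting with both actions.

Define $U_\omega\xi=\xi\otimes\Omega_\psi$ and $U_\psi\eta=\Omega_\omega\otimes\eta$. These are isometries, left $A$-linear and right $C$-linear respectively. Since $L_{\Omega_\omega}=\beta_\omega$, the inner product formula gives $U_\psi^*U_\omega=\alpha_\psi\beta_\omega^*$. Hence $(U_\psi\alpha_\psi)^*U_\omega\beta_\omega=1$, and since both factors are built from isometries,
$$U_\omega\beta_\omega=U_\psi\alpha_\psi.\tag{5}$$

The vector $\Phi=\Omega_\omega\otimes\Omega_\psi$ defines a plan whose two isometries are $U_\omega\alpha_\omega$ and $U_\psi\beta_\psi$. We have
$$(U_\psi\beta_\psi)^*U_\omega\alpha_\omega=\beta_\psi^*\alpha_\psi\beta_\omega^*\alpha_\omega,$$
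so by (1) this plan is $\varphi$. Identify $H_\varphi$ with the closed span of $A\Phi C$, and let $e$ be the projection onto it. This projection commutes with both actions. Set
$$T_\gamma=eU_\gamma,\qquad\Theta_\gamma(n)=e\theta_\gamma(n)e .$$

By (5), $\zeta_\varphi=U_\omega\zeta_\omega+U_\psi\zeta_\psi$. Applying $e$ gives (3).

The identities $\theta_\gamma(n)U_\gamma=U_\gamma n$ and $U_\gamma\Omega_\gamma=\Phi$ show that $\Theta_\gamma$ preserves the states, and give the first part of (4). They also show that $U_\gamma U_\gamma^*$ commutes with $\theta_\gamma(N_\gamma)$. So for $n\ge0$,
$$U_\gamma nU_\gamma^*=\theta_\gamma(n)U_\gamma U_\gamma^*\le\theta_\gamma(n).$$
Compressing by $e$ finishes the proof. ∎

## 3. The cost of order $p$

### Orders $1\le p\le2$

Let $N$ have a faithful normal state $\phi$, with density $h$ in Haagerup's $L^1(N)$. The symmetric $L^q$-norm [K] is $\|n\|_q=\|h^{1/(2q)}nh^{1/(2q)}\|_{L^q(N)}$, and $\|n\|_\infty$ is the operator norm. We use two standard facts.

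- These norms increase with $q$, and $\|n\|_1=\phi(n)$ for $n\ge0$.
- Normal, unital, positive, state-preserving maps are contractions for each of them [HJX, Theorem 5.1].

For $1\le p\le2$ put $q=p/(2-p)\in[1,\infty]$. For $\eta\in H_\omega\otimes K$ define
$$|\eta|_p^2=\inf\big\{\|n\|_q:\ n\in N_\omega,\ |\eta\rangle\langle\eta|\le n\otimes1_K\big\}.$$
The cost of $\omega$ is
$$C_p(\omega)=|\zeta_\omega|_p.\tag{6}$$
In finite dimensions this is a weighted Schatten norm; see Remark 6.

### Orders $2<p\le\infty$

Let $\mathcal B_\omega$ be the set of vectors $S\Omega$, where $S:H_\omega\to H_\omega\otimes K$ is a contractive bimodule map. For any orthonormal basis $(e_j)$ of $K$,
$$\mathcal B_\omega=\Big\{\sum_jn_j\Omega\otimes e_j:\ n_j\in N_\omega,\ \sum_jn_j^*n_j\le1\Big\}.$$
This is a weakly compact, absolutely convex subset of the Hilbert unit ball. For $\lambda\ge0$ put
$$g_\lambda(\eta)=\inf\{t>0:\operatorname{dist}(\eta,t\mathcal B_\omega)\le\lambda t\}.$$
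Thus $g_\lambda$ is the gauge of $\mathcal B_\omega+\lambda\cdot(\text{unit ball})$. It is a norm, possibly infinite when $\lambda=0$, and $g_\lambda(\eta)\ge\|\eta\|/(1+\lambda)$.

Call a system *$R$-bounded* if its coordinates are $b_l\Lambda$, with $b_l$ self-adjoint elements of its algebra and $\sum b_l^2\le R^2$. The *radius* of a system $X$ at scale $\lambda$ is
$$r_\lambda(X)=\inf\{g_\lambda(\zeta_\omega)+R:\ \omega\text{ is an admissible plan from }X\text{ to an }R\text{-bounded system}\}.$$
Both $g_\lambda$ and $r_\lambda$ are nonincreasing in $\lambda$.

For a nonnegative function $f$ of $\lambda$ put
$$\|f\|_{(p)}^p=(p-1)(p-2)\int_0^\infty f(\lambda)^p\,\lambda\,d\lambda,\qquad\|f\|_{(\infty)}=f(0).$$
The normalization gives $\|(1+\lambda)^{-1}\|_{(p)}=1$. The cost of a plan from $X$ to $X'$ is
$$C_p(\omega)=\big\|\min\{g_\lambda(\zeta_\omega),\ r_\lambda(X)+r_\lambda(X')\}\big\|_{(p)}.\tag{7}$$
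The cutoff by the radii is inactive for abelian algebras. Some such nonlinearity is necessary for $p>2$; see Section 7.

### The distances

In either setting, and for every $p$, define
$$W(X,X')=\inf\{C_p(\omega):\omega\text{ admissible}\},\qquad W(\mu,\nu)=W(X_\mu,X_\nu).$$
This is $W_p^{\rm mod}$ in the modular setting and $W_p$ in the KMS setting.

We record two integral identities. Let $2<p<\infty$ and $c_p=p(p-1)(p-2)/2$. Let $d\ge0$ be a continuous nonincreasing function on $[0,\infty)$, and put $t_\lambda=\inf\{t>0:d(t)\le\lambda t\}$. For $t>0$, we have $t<t_\lambda$ exactly when $\lambda<d(t)/t$. Tonelli's theorem therefore gives
$$\|t_\lambda\|_{(p)}^p=c_p\int_0^\infty t^{p-3}d(t)^2\,dt.\tag{8}$$
A beta integral gives, for $a\ge0$ and $c>0$,
$$c_p\int_0^\infty t^{p-3}(a-ct)_+^2\,dt=c^{2-p}a^p.\tag{9}$$

**Lemma 5.**

*(i) For $p\le2$, $|\cdot|_p$ is a seminorm, and $|\eta|_1\le|\eta|_p\le|\eta|_2=\|\eta\|$.*

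*(ii) For $u\in A\odot B^{\rm op}$ and $v\in K$, we have $|\langle u\Omega\otimes v,\eta\rangle|\le\|u\|_{\max}\|v\|\,|\eta|_1$.*

*(iii) If $A$ and $B$ are abelian, then $H_\omega=L^2(P)$, $N_\omega=L^\infty(P)$ and $\Omega=1$ for a probability measure $P$. The norm of $\eta$ in $L^p(P;K)$ equals $|\eta|_p$ for $p\le2$, and equals $\|g_\lambda(\eta)\|_{(p)}$ for $p>2$.*

*Proof.* (i) For $0<\theta<1$,
$$|\eta+\eta'\rangle\langle\eta+\eta'|\le\theta^{-1}|\eta\rangle\langle\eta|+(1-\theta)^{-1}|\eta'\rangle\langle\eta'|.$$
Hence $|\eta+\eta'|_p^2\le\theta^{-1}|\eta|_p^2+(1-\theta)^{-1}|\eta'|_p^2$. Optimizing over $\theta$ gives the triangle inequality. The other claims follow from the definition and the monotonicity of $\|\cdot\|_q$.

(ii) Suppose $|\eta\rangle\langle\eta|\le n\otimes1$. Since $n$ commutes with $u$, the square of the left side is at most
$$\|v\|^2\|un^{1/2}\Omega\|^2\le\|v\|^2\|u\|_{\max}^2\|n\|_1.$$

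(iii) The two actions generate an abelian algebra with a cyclic vector. It is therefore maximal abelian, which gives the first assertion. In this paragraph and the next, $|\eta|$ denotes the pointwise norm. The case $p=2$ is (i).

Let $p<2$. The inequality $|\eta\rangle\langle\eta|\le n$ holds exactly when $\eta=n^{1/2}\eta'$ with $\|\eta'\|\le1$. Since $1/p=1/2+1/(2q)$, Hölder's inequality gives $\|\eta\|_{L^p}\le|\eta|_p$. For the converse take
$$n=c_t\min(|\eta|,t)^{2-p},\qquad c_t=\int_{\eta\ne0}|\eta|^2\min(|\eta|,t)^{p-2}\,dP.$$
This $n$ dominates $|\eta\rangle\langle\eta|$, and $\|n\|_q\le c_t\|\eta\|_{L^p}^{2-p}$. By dominated convergence, $c_t\to\|\eta\|_{L^p}^p$ as $t\to\infty$.

For $p>2$, note that $\mathcal B_\omega$ is the unit ball of $L^\infty(P;K)$. This settles $p=\infty$. It also gives $\operatorname{dist}(\eta,t\mathcal B_\omega)^2=\int(|\eta|-t)_+^2\,dP$, so (8) and (9) settle finite $p$. ∎

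**Remark 6.** Suppose $A,B$ are finite-dimensional and $1\le p<2$. Let $\varrho$ be the density of $\omega$ for a faithful trace, and identify $\Omega$ with $\varrho^{1/2}$. Write $\zeta_\omega=D\varrho^{1/2}$, where $D$ is a column over $A\otimes B^{\rm op}$. Its entries are modular twists of $k_l\otimes1-1\otimes k_l^{\rm op}$, as in the heuristic cost of [D1, §1]. Then
$$C_p(\omega)=\|D\varrho^{1/p}\|_{S^p}.$$

Indeed, $N_\omega$ consists of the right multiplications by elements $n$ supported on the support of $\varrho$. If $\zeta_\omega=\eta'n^{1/2}$ with $\|\eta'\|\le1$, Hölder's inequality gives $\|D\varrho^{1/p}\|_{S^p}\le\|n\|_q^{1/2}$. Conversely, write $D\varrho^{1/p}=V|Z|$ in polar form. The factorization
$$\zeta_\omega=\big(V|Z|^{p/2}\big)\big(|Z|^{1-p/2}\varrho^{-1/(2q)}\big)$$
shows that $n=\|Z\|_{S^p}^p\,\varrho^{-1/(2q)}|Z|^{2-p}\varrho^{-1/(2q)}$ attains equality.

## 4. The pseudometric axioms and the classical case

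**Lemma 7.** *Let $G$ be one of the gauges $|\cdot|_p$ with $p\le2$, or $g_\lambda$ with $\lambda\ge0$. If $\varphi$ is the composite of $\omega$ and $\psi$, then*
$$G(\zeta_\varphi)\le G(\zeta_\omega)+G(\zeta_\psi).$$
*Moreover, $G(\zeta_{\bar\omega})=G(\zeta_\omega)$.*

*Proof.* By (3), the inequality follows once each $T=T_\gamma$ is a contraction for $G$. Write $\Theta=\Theta_\gamma$.

If $|\eta\rangle\langle\eta|\le n\otimes1$, then (4) gives $|T\eta\rangle\langle T\eta|\le\Theta(n)\otimes1$. Since $\|\Theta(n)\|_q\le\|n\|_q$, we get $|T\eta|_p\le|\eta|_p$.

Again by (4), $T$ sends $\sum n_j\Omega_\gamma\otimes e_j$ to $\sum\Theta(n_j)\Omega_\varphi\otimes e_j$. The Schwarz inequality gives $\sum\Theta(n_j)^*\Theta(n_j)\le\Theta(\sum n_j^*n_j)$. So $T\mathcal B_\gamma\subset\mathcal B_\varphi$. As $T$ is also a Hilbert space contraction, $g_\lambda(T\eta)\le g_\lambda(\eta)$.

For symmetry, realize $H_{\bar\omega}$ as the conjugate space $\overline{H_\omega}$, with $b\bar\xi a=\overline{a^*\xi b^*}$ and cyclic vector $\bar\Omega$. Evaluating on $b\Lambda_\nu$ and $\Lambda_\mu a$ shows that
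$$\alpha_{\bar\omega}\xi=\overline{\beta_\omega J\xi},\qquad\beta_{\bar\omega}\xi=\overline{\alpha_\omega J\xi}.$$
By (2),
$$\zeta_{\bar\omega}(z,l)=-\overline{\zeta_\omega(\tfrac12-\bar z,l)}.\tag{10}$$
Thus $\zeta_{\bar\omega}=-(I\otimes I')\zeta_\omega$, where $I\xi=\bar\xi$ and $I'$ is an antiunitary on $K$.

The antiunitary $I\otimes I'$ carries $\mathcal B_\omega$ onto $\mathcal B_{\bar\omega}$, so it preserves $g_\lambda$. The map $n\mapsto In^*I^{-1}$ is a normal, unital, state-preserving order isomorphism $N_\omega\to N_{\bar\omega}$. It is therefore isometric for every $\|\cdot\|_q$, and so $I\otimes I'$ also preserves $|\cdot|_p$. ∎

If $A=L^\infty(\mu)$ is abelian, we view $y$ as a random vector in real $\ell^2$. We then write $g_\lambda(y)$ for the gauge of the unit ball of $L^\infty(\mu;\ell^2)$ plus $\lambda$ times the unit ball of $L^2(\mu;\ell^2)$. It depends only on the law of $y$.

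**Lemma 8.**

*(i) If $\omega$ is an admissible plan between $X$ and $X'$, in either direction, then $r_\lambda(X)\le g_\lambda(\zeta_\omega)+r_\lambda(X')$.*

*(ii) $r_\lambda(X)\ge\|x\|/(1+\lambda)$.*

*(iii) For $2<p\le\infty$ and $\mu\in\mathcal S_p$, we have $\|r_\lambda(X_\mu)\|_{(p)}\le2m_p(\mu)$.*

*(iv) If $A$ is abelian, then $r_\lambda(X)\ge g_\lambda(y)$.*

*Proof.* Part (i) follows from Lemma 7.

(ii) For a plan to an $R$-bounded system, $\|x\|\le\|\zeta_\omega\|+R\le(1+\lambda)(g_\lambda(\zeta_\omega)+R)$.

(iii) If $p=\infty$ or $m_p(\mu)=0$, then $X_\mu$ is itself $m_p(\mu)$-bounded. Otherwise put $a_l=\|k_l\|_{p,\mu}/m_p(\mu)$, so that $\sum a_l^2=1$. Truncate $k_l$ to the interval $[-a_lt,a_lt]$ and compress by the support of $\mu$. This gives a $t$-bounded system. By (2), the identity plan from $X_\mu$ to that system satisfies
$$\|\zeta\|\le d(t):=\Big(\sum_l\mu\big((|k_l|-a_lt)_+^2\big)\Big)^{1/2}.$$
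Hence $r_\lambda(X_\mu)\le t+d(t)/\lambda$ for all $t$, which gives $r_\lambda(X_\mu)\le2t_\lambda$. By (8) and (9),
$$\|t_\lambda\|_{(p)}^p=\sum_{a_l>0}a_l^{2-p}\|k_l\|_{p,\mu}^p=m_p(\mu)^p.$$

(iv) Let $\omega$ be an admissible plan to an $R$-bounded system with coordinates $b_l\Lambda_\nu$. Define a real-linear contraction $Q:H_\omega\otimes K\to L^2(\mu;\ell^2)$ by
$$(Q\eta)_l=\operatorname{Re}\int\alpha^*\eta(z,l)\,d\kappa(z).$$
The map $n\mapsto\alpha^*n\alpha$ is ucp from $N_\omega$ into $A'=A$. By the Schwarz inequality, $\alpha^*$ maps $\mathcal B_\omega$ into the unit ball of $L^\infty(\mu;K)$. So $Q$ maps $\mathcal B_\omega$ into the unit ball of $L^\infty(\mu;\ell^2)$, and $g_\lambda(Q\eta)\le g_\lambda(\eta)$.

Since $\Delta_\mu=1$, we have $Q\alpha x=y$. For self-adjoint $a\in A$,
$$\operatorname{Re}\int\langle a\Omega,\beta\Delta_\nu^zb_l\Lambda_\nu\rangle\,d\kappa(z)=\langle a\Omega,\beta\Delta_\nu^{1/2}b_l\Lambda_\nu\rangle=\langle a\Omega,\Omega b_l\rangle .$$
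In the KMS setting this is Lemma 3. In the modular setting the integrand is constant in $z$, because $\beta^*a\Omega=E_\omega(a)\Lambda_\nu$ is fixed by $\Delta_\nu$.

It follows that $(Q\beta x')_l=F(b_l)$, where $F:B\to A'=A$ is the unital positive map $F(b)\xi=\alpha^*((\alpha\xi)b)$. Kadison's inequality gives $\sum F(b_l)^2\le R^2$. From $y=Q\zeta_\omega+Q\beta x'$ we conclude that $g_\lambda(y)\le g_\lambda(\zeta_\omega)+R$. ∎

**Proof of Theorem 1(a).** The identity plan has zero displacement. By Lemma 7, $C_p(\bar\omega)=C_p(\omega)$. We claim that a composite satisfies
$$C_p(\varphi)\le C_p(\omega)+C_p(\psi).$$

For $p\le2$ this is Lemma 7. For $p>2$, the minima in (7) are subadditive for each fixed $\lambda$:

- If both minima on the right are gauges, use Lemma 7.
- If exactly one is a gauge, use Lemma 8(i).
- If neither is, use $r_\lambda(X')\ge0$.

Minkowski's inequality then proves the claim.

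So $W$ is a symmetric pseudometric on systems, with values in $[0,\infty]$. On $\mathcal S_p$ it is bounded by $m_2(\mu)+m_2(\nu)$ for $p\le2$. For $p>2$ it is bounded by $2m_p(\mu)+2m_p(\nu)$, by Lemma 8(iii). ∎

By Lemma 8(ii), the minimum in (7) is at least $\|\zeta_\omega\|/(1+\lambda)$. Hence $C_p(\omega)\ge\|\zeta_\omega\|$ for $p>2$. Together with Lemma 5(i), this gives
$$C_p(\omega)\ge|\zeta_\omega|_1\qquad(1\le p\le\infty).\tag{11}$$

**Proof of Theorem 1(d).** First let $X,X'$ be systems with abelian algebras. Then every plan is modular and the fields do not depend on $z$. In the notation of Lemma 5(iii), $\zeta_\omega=Y-Y'$, where $Y,Y'$ are random vectors with the laws of $y,y'$. By Lemma 8(iv),
$$g_\lambda(Y-Y')\le g_\lambda(y)+g_\lambda(y')\le r_\lambda(X)+r_\lambda(X').$$
The cutoff in (7) is therefore inactive, and Lemma 5(iii) gives $C_p(\omega)=\|Y-Y'\|_{L^p}$ for all $p$.

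Every coupling $\pi$ of the two laws occurs as the joint law of $(Y,Y')$. To obtain it, take
$$\omega(a\otimes b)=\int\mathbb E[a\mid y=u]\,\mathbb E[b\mid y'=v]\,d\pi(u,v).$$
So $W(X,X')$ is the classical distance.

Now let $\mu$ be a classical state, and let $A_0\subset sMs$ be the abelian algebra generated by the $k_ls$. Since $A_0$ lies in the centralizer, its inclusion is a modular plan from $(A_0,\mu,(k_l\Lambda_\mu)_l)$ to $X_\mu$. This plan has zero displacement. By the triangle inequality we may replace $X_\mu$ by this abelian system, and likewise $X_\nu$. ∎

## 5. Separation of states

**Lemma 9.** *If $W(X,X')=0$, there is a plan $\omega$ with $\alpha_\omega y_l=\beta_\omega y_l'$ for all $l$.*

*Proof.* By (11), there are plans $\omega_j$ with $|\zeta_{\omega_j}|_1\to0$. Pass to a subnet converging pointwise on $A\odot B^{\rm op}$ to a plan $\omega$.

Fix $u\in A\odot B^{\rm op}$. The function $\gamma\mapsto\langle u\Omega_\gamma,\alpha_\gamma\xi\rangle$ on plans is continuous when $\xi=a\Lambda_\mu$, since it then equals $\gamma(u^*(a\otimes1))$. It is bounded by $\|u\|_{\max}\|\xi\|$. By uniform approximation it is continuous for every $\xi\in H_\mu$. The same holds for $\beta_\gamma$.

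Hence $\gamma\mapsto\langle u\Omega_\gamma\otimes v,\zeta_\gamma\rangle$ is continuous for each $v\in K$. By Lemma 5(ii) it vanishes at $\omega$. The vectors $u\Omega_\omega\otimes v$ are total, so $\zeta_\omega=0$.

Thus $\alpha_\omega\Delta_\mu^zy_l=\beta_\omega\Delta_\nu^zy_l'$ for $\kappa$-almost every $z$. In the modular setting this includes $z=0$. In the KMS setting it extends to $z=0$ by the identity theorem and continuity. ∎

**Proof of Theorem 1(b).** By symmetry we may assume that $\nu$ is regular. Take the plan of Lemma 9, and let $\pi$ be the left representation of $M$ on $H_\omega$. Define $\pi(k_l)$ through its spectral projections.

Since $\alpha$ intertwines the left actions, $\Omega\in\operatorname{dom}\pi(k_l)$ and
$$\pi(k_l)\Omega=\alpha k_l\Lambda_\mu=\beta k_l\Lambda_\nu.$$
Multiplying on the right by $b\in M$ gives $\pi(k_l)\beta\xi=\beta k_l\xi$ for all $\xi\in\Lambda_\nu M$. This space is a core for $k_l$, and $\pi(k_l)$ is closed. So $\beta k_l\subset\pi(k_l)\beta$, and therefore
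$$\beta(k_l\pm i)^{-1}=\pi\big((k_l\pm i)^{-1}\big)\beta .$$

The elements $a\in M$ with $\beta a=\pi(a)\beta$ and $\beta a^*=\pi(a^*)\beta$ form a von Neumann subalgebra. It contains these resolvents, so it is $M$. Consequently
$$\mu(a)=\langle\beta\Lambda_\nu,\pi(a)\beta\Lambda_\nu\rangle=\nu(a)\qquad(a\in M).$$

For bounded $k_l$, every dense subspace is a core. If $M$ is finite, the closure of $k_l|_{\Lambda_\nu M}$ is a closed, densely defined, symmetric operator affiliated with $M$. Such operators are self-adjoint [MvN, Ch. XVI], so this closure equals $k_l$. ∎

**Proof of Theorem 1(c).** Suppose $W(\mu,\nu)=0$, and let $s,s'$ be the supports of $\mu,\nu$. Apply the preceding argument to the bounded coordinates of $X_\mu$ and $X_\nu$. It gives $\beta(s'k_ls')=\pi(sk_ls)\beta$. Hence
$$\mu(w(sks))=\nu(w(s'ks'))\tag{12}$$
for every noncommutative monomial $w$.

In particular $\mu(k_l)=\nu(k_l)$ for all $l$. By the span hypothesis, $\mu=\nu$ on $M(1-z_{\rm ab})$. Therefore $s(1-z_{\rm ab})=s'(1-z_{\rm ab})$, and this summand contributes equally to the two sides of (12).

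On the abelian summand the supports commute with everything. What remains of (12) is thus
$$\mu(z_{\rm ab}w(k))=\nu(z_{\rm ab}w(k)).$$
The monomials span a $\sigma$-weakly dense subspace of $M$, so $\mu=\nu$ on $Mz_{\rm ab}$ as well. ∎

**Proof of Corollary 2.** Let $\mathcal J$ be the closed commutator ideal of $\mathcal A$. Choose self-adjoint $h_j\in\mathcal J$ whose span is dense in $\mathcal J$, scaled so that $\sum\|h_j\|^2<\infty$. Take $M=\mathcal A^{**}$ with the family $(k,h)$. Then $\mathcal S_p$ is the whole state space of $\mathcal A$.

The weak closure of $\mathcal J$ has abelian quotient and is annihilated by $z_{\rm ab}$, so it equals $M(1-z_{\rm ab})$. Theorem 1(c) therefore applies.

A probability measure on the character space gives a state supported under $z_{\rm ab}$. This state is classical and its $h$-coordinates vanish. Theorem 1(d) gives the last assertion. ∎

## 6. The quadratic case and continuity

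**Proof of Theorem 1(e).** Duvenhage's cost is $I(\omega)=\sum_l\|\zeta_\omega(0,l)\|^2$. In the modular setting, (10) gives
$$C_2(\omega)^2=\tfrac12\big(I(\omega)+I(\bar\omega)\big).$$
We have $\beta_{\bar\omega}^*\alpha_{\bar\omega}=J(\beta_\omega^*\alpha_\omega)^*J$, so $\bar\omega$ is the KMS-dual plan of [D1, Lemma 5.2]. For modular plans, $I(\bar\omega)=I(\omega)$ by [D1, Lemma 5.3]. Hence $C_2(\omega)^2=I(\omega)$.

Now consider the KMS setting with bounded $k_l$. By Cauchy–Schwarz, a state on $M\odot M^{\rm op}$ with marginals $\mu,\nu$ is unchanged by compression to the two supports. Such states are therefore the same as plans from $X_\mu$ to $X_\nu$. Expanding $\|\zeta_\omega\|^2$ and using Lemma 3 gives
$$C_2(\omega)^2=\sum_l\Big(\langle\Lambda_\mu,k_l\Lambda_\mu k_l\rangle+\langle\Lambda_\nu,k_l\Lambda_\nu k_l\rangle-2\omega(k_l\otimes k_l^{\rm op})\Big).\tag{13}$$

Every normal ucp map $\Psi:M\to M$ with $\nu\circ\Psi=\mu$ gives the plan $a\otimes b^{\rm op}\mapsto\langle\Lambda_\nu,\Psi(a)\Lambda_\nu b\rangle$. Every plan arises in this way, from $\Psi(a)=E_\omega(sas)+\mu(a)(1-s')$.

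For $M=B(H)$, the vector $\Lambda_\mu$ is the square root of the density matrix. Formula (13) is then exactly the channel cost defining the De Palma–Trevisan divergence in [W, §2]. ∎

**Proof of Theorem 1(f).** We use a domination argument like the smoothing lemma of [DR]. Put $\chi=\mu+(\nu-\mu)_+$ and $\varepsilon=(\|\mu-\nu\|/2)^{1/2}$. Then $\mu,\nu\le\chi$ and $\|\chi-\mu\|=\|\chi-\nu\|=\varepsilon^2$.

Domination gives contractions $v,w\in M$ with $\Lambda_\mu=v\Lambda_\chi$ and $\Lambda_\nu=\Lambda_\chi w$. Set
$$\xi=v\Lambda_\chi w=\Lambda_\mu w=v\Lambda_\nu.$$
The Powers–Størmer inequality $\|\Lambda_\phi-\Lambda_\psi\|^2\le\|\phi-\psi\|$ [H] shows that $\xi$ is within $\varepsilon$ of both $\Lambda_\mu$ and $\Lambda_\nu$.

The functionals $\mu_0(a)=\langle\xi,a\xi\rangle$ and $\nu_0(b)=\langle\xi,\xi b\rangle$ satisfy $\mu_0\le\mu$ and $\nu_0\le\nu$. So
$$\omega(a\otimes b^{\rm op})=\langle\xi,a\xi b\rangle+\frac{(\mu-\mu_0)(a)\,(\nu-\nu_0)(b)}{1-\|\xi\|^2}$$
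is a plan, where the last term is omitted if $\|\xi\|=1$. That term has mass $1-\|\xi\|^2\le2\varepsilon$.

Thus $\omega(k_l\otimes k_l^{\rm op})$ is within $4\varepsilon\|k_l\|^2$ of each of the first two terms in (13). It follows that
$$W_2(\mu,\nu)^2\le8\varepsilon R^2\le6R^2\|\mu-\nu\|^{1/2}.$$

For $p\le2$ we have $W_p\le W_2$. For $2<p<\infty$, the minimum in (7) is at most $\min(\|\zeta_\omega\|/\lambda,2R)$. Integrating gives
$$W_p^p\le\tfrac12p(p-1)(2R)^{p-2}\,W_2^2.\qquad∎$$

## 7. Sharpness

**Regularity cannot be omitted from (b).** Let $M=B(L^2(\mathbb R))$ and let $k=(Q,P)$ be position and momentum, which generate $M$. By Gram–Schmidt, choose an orthonormal basis $(f_j)$ inside $C_c^\infty(\mathbb R\setminus\{0\})$, with $f_1$ nonzero on both half-lines.

Put $\rho=\sum t_j|f_j\rangle\langle f_j|$, with distinct positive weights that sum to one and decay fast enough for all moments of $Q$ and $P$ to be finite. Let $u$ be multiplication by the sign function. Then $u\rho u\ne\rho$, because $f_1$ is not an eigenvector of $u$.

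However, $Quf_j=uQf_j$ and $Puf_j=uPf_j$ for all $j$. The modular plan $E=\operatorname{Ad}u$ has $\beta=1$ and $\alpha\xi=u\xi u$. This $\alpha$ intertwines the modular operators and sends $k_l\rho^{1/2}$ to $k_l(u\rho u)^{1/2}$. So the displacement is zero. These two distinct faithful states are at distance zero for every $p<\infty$, in both settings.

**Generation alone does not suffice in (c).** On a matrix algebra, the system of a pure state has algebra $\mathbb C$. Hence $W(\mu,\nu)=\|\mu(k)-\nu(k)\|_{\ell^2}$ for pure states. The Pauli matrices $k=(\sigma_x,\sigma_y)$ generate $M_2$, but the two eigenstates of $\sigma_z$ are at distance zero. By (f), for $p<\infty$ the metric $W_p$ on the faithful states has no continuous extension to a metric on all states.

**Part (f) fails for Duvenhage's metric.** Keep $k=(\sigma_x,\sigma_y)$. Let $\tau$ be the normalized trace and let $\nu\neq\tau$ be a faithful diagonal state. A modular plan from $\tau$ to $\nu$ maps into the diagonal matrices, so $\nu(k_lE_\omega(k_l))=0$. Hence $W_2^{\rm mod}(\tau,\nu)=2$, however close $\nu$ is to $\tau$. Jumps of this kind were noted in [D2].

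**For $p>2$ the cost cannot be a finite seminorm of the displacement.** Suppose each plan carried such a seminorm, with the resulting costs subadditive under composition and equal to the classical $L^p$ cost for abelian algebras.

Let $a,b\in M_2$ be rank-one projections at angle $\theta$, and give all algebras the normalized trace. Compose three plans:

1. the inclusion $(W^*(a),a)\to(M_2,a)$;
2. the identity $(M_2,a)\to(M_2,b)$;
3. the conditional expectation $(M_2,b)\to(W^*(b),b)$.

The first and third have zero displacement. The second costs $O(\|a-b\|)=O(\theta)$. The composite couples two $\{0,1\}$-valued variables that differ with probability $\sin^2\theta$, so it costs $(\sin\theta)^{2/p}$. This contradicts subadditivity as $\theta\to0$, and explains the change from (6) to (7).

**Scope.** We require finite second moments even when $p<2$. We do not claim that the infimum is attained for $p\ne2$; the proofs need only Lemma 9.
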